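\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathtools,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\AAA}{\mathcal{A}}
\newcommand{\HH}{\mathcal{H}}
\DeclareMathOperator{\Ker}{Ker}

\begin{document}
\title[Finiteness of algebraic group shifts]{A short proof of the finiteness properties of algebraic group shifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $V$ be an algebraic group over an algebraically closed field and let $G$ be polycyclic-by-finite. Phung proved that the algebraic group subshifts of $V^G$ satisfy the descending chain condition and are of finite type. We obtain both statements from one short argument, which turns the failure of either into an infinite strictly descending chain of algebraic subgroups of $V$ itself. It uses neither compactness nor inverse limits, and it applies unchanged to compact Lie groups, Artinian groups and Artinian modules.
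\end{abstract}
\maketitle

\section{Introduction}

\subsection*{Notation}
We write $A^B$ for the set of maps $B\to A$. For $E\subset B$ and $X\subset A^B$, we put $X_E\coloneqq\{x\vert_E\colon x\in X\}$. The symbol $\subset$ allows equality. Algebraic groups are taken over a fixed algebraically closed field of any characteristic and are identified with their groups of rational points. They need not be affine or connected. An algebraic subgroup is a Zariski closed subgroup.

The purpose of this note is to give a short and self-contained proof of the main theorem of Phung \cite{phung}, which carries two finiteness results of Kitchens and Schmidt over from compact Lie groups to algebraic groups.

We first recall the setting. Let $G$ and $A$ be groups with neutral elements $1$ and $\varepsilon$. The set $A^G$ is a group under pointwise multiplication, and $G$ acts on it by the \emph{shift} $(gx)(h)\coloneqq x(g^{-1}h)$. Unless otherwise stated, $A^G$ carries the \emph{prodiscrete topology}. Thus $\Sigma\subset A^G$ is closed exactly when
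\begin{equation}\label{e:closed}
\Sigma=\{x\in A^G\colon x\vert_E\in\Sigma_E\text{ for all finite }E\subset G\}.
\end{equation}
A finite set $D\subset G$ and a set $W\subset A^D$ define the \emph{subshift of finite type}
\[
\Sigma(A^G;D,W)\coloneqq\{x\in A^G\colon (g^{-1}x)\vert_D\in W\text{ for all }g\in G\}.
\]
The group $G$ is \emph{polycyclic-by-finite} if it has a finite subnormal series in which each factor is finite or infinite cyclic. The classical result reads as follows.

\begin{theorem}[{cf.~\cite{kitchens-schmidt}, \cite[Theorems~3.8 and~4.2]{schmidt}}]\label{t:ks}
Let $A$ be a compact Lie group and let $G$ be polycyclic-by-finite. Then the $G$-invariant subgroups of $A^G$ that are closed in the compact product topology satisfy the descending chain condition and are subshifts of finite type.
\end{theorem}

\begin{definition}[cf.~\cite{cscp,phung}]
Let $V$ be an algebraic group. An \emph{algebraic group subshift} of $V^G$ is a closed $G$-invariant subset $\Sigma$ such that $\Sigma_E$ is an algebraic subgroup of $V^E$ for all finite $E\subset G$. An \emph{algebraic group subshift of finite type} is a set $\Sigma(V^G;D,W)$ with $D$ finite and $W$ an algebraic subgroup of $V^D$.
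\end{definition}

The theorem that we reprove is the following.

\begin{theorem}[{cf.~\cite[Theorems~1.3, 1.6 and~7.1]{phung}}]\label{t:main}
Let $V$ be an algebraic group and let $G$ be polycyclic-by-finite. Then:
\begin{enumerate}[\rm (i)]
\item the algebraic group subshifts of $V^G$ satisfy the descending chain condition;
\item each of them is an algebraic group subshift of finite type.
\end{enumerate}
\end{theorem}

The proof in \cite{phung} follows the inductive scheme of \cite{schmidt}. Given a normal subgroup $H$ with $G/H\cong\Z$, it restricts a subshift to finite unions of cosets of $H$. Without compactness, one must then show that these restrictions, certain auxiliary subshifts of $V^H$, and descending intersections are again algebraic group subshifts. This takes four inverse limit arguments \cite[Lemma~3.1, Theorem~5.1, Lemmas~7.3 and~7.4]{phung}. The passage between (i) and (ii) relies on further results adapted from \cite{cscp}.

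None of these steps occurs here. We restrict subshifts only to finite sets, and the induction along the subnormal series serves only to order $G$. The proof consists of two elementary lemmata (Lemmas~\ref{l:order} and~\ref{l:drop}) and a few lines that combine them and give (i) and (ii) together.

The closest earlier argument is that of Salo \cite[Theorem~7.1]{salo}, who proves the finite type property on polycyclic groups for \emph{avoshifts}, a class of subshifts over \emph{finite} alphabets that contains the group shifts. The idea of extending patterns one site at a time along a well-order of a polycyclic group is found there. The sets $P(g)$ below are essentially among his \emph{inductive intervals}, and we claim no novelty for Lemma~\ref{l:order}. Salo first shows that the possible extensions of an infinite pattern are determined by a finite part of it, and then makes this uniform. Our Lemma~\ref{l:drop} does without infinite patterns, which is why no substitute for compactness is needed. It also compares two subshifts at once, which is why the chain condition needs no separate proof.

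The follower groups that we use go back to Kitchens \cite{kitchens}. They play the part of the leading coefficients in the proof of Hilbert's basis theorem by Dickson's lemma. See \cite{madlener-reinert} for that method in nilpotent group rings and \cite{dong} for finitely supported configurations over finite groups. Related finiteness theorems for affine group schemes with commuting endomorphisms appear in \cite{wibmer,mcgrath}.

Section~\ref{s:prelim} introduces the follower groups and the well-order, and Section~\ref{s:main} proves Theorem~\ref{t:main}. The remaining two sections are complements. Section~\ref{s:sofic} recovers the fact that algebraic group subshifts, their sofic variant and their finite type variant form a single class. Section~\ref{s:general} treats other alphabets and recovers Theorem~\ref{t:ks}.

\section{Preliminaries}\label{s:prelim}

\subsection{Follower groups}
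We use two standard facts about algebraic groups.
\begin{enumerate}
\item[(F1)] Images and preimages of algebraic subgroups under homomorphisms of algebraic groups are algebraic subgroups (for images, see \cite[Corollary~1.4]{borel}).
\item[(F2)] The Zariski closed subsets of an algebraic group satisfy the descending chain condition.
\end{enumerate}

Let $A$ be a group. For a subgroup $\Sigma\subset A^G$ and a finite set $E\subset G$, define the \emph{follower group}
\[
L(\Sigma,E)\coloneqq\{x(1)\colon x\in\Sigma,\ x=\varepsilon\text{ on }E\}\subset A.
\]
Directly from the definition,
\begin{equation}\label{e:monotone}
L(\Lambda,F)\subset L(\Sigma,E)\qquad\text{whenever }\Lambda\subset\Sigma\text{ and }F\supset E.
\end{equation}

Let $\Sigma\subset V^G$ be an algebraic group subshift. By \eqref{e:closed}, it is an intersection of subgroups of $V^G$, hence a subgroup. Moreover, $L(\Sigma,E)$ is the image of the kernel of the restriction map $\Sigma_{E\cup\{1\}}\to V^E$ under evaluation at $1$. By (F1), it is \emph{an algebraic subgroup of $V$}.

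\subsection{Well-orders on polycyclic-by-finite groups}
Let $\prec$ be a well-order on a group $G$. No compatibility with the group law is assumed. The \emph{past} of $g\in G$ is the set
\[
P(g)=P_G(g)\coloneqq\{s\in G\colon gs\prec g\}.
\]
We call the well-order \emph{good} if every sequence $(g_n)_{n\geq0}$ in $G$ has a subsequence with $P(g_{n_0})\subset P(g_{n_1})\subset\cdots$.

\begin{lemma}[cf.~\cite{salo}]\label{l:order}
Every polycyclic-by-finite group has a good well-order.
\end{lemma}

\begin{proof}
On a finite group any total order is good, as every sequence has a constant subsequence. On $\Z$, take $0\prec1\prec-1\prec2\prec-2\prec\cdots$. For $k\geq1$,
\[
P(k)=\{-(2k-1),\dots,-1\},\qquad P(-k)=\{1,\dots,2k\}.
\]
Every sequence of integers has a subsequence of constant sign and nondecreasing absolute value, so this order is good.

It remains to treat a surjective homomorphism $\pi\colon G\to Q$ such that $Q$ and $H=\Ker\pi$ have good well-orders. Choose $t_q\in\pi^{-1}(q)$ for each $q\in Q$. Write each $g\in G$ uniquely as $t_qh$ with $h\in H$, and well-order $G$ lexicographically by $(q,h)$. If $s\notin H$, then $gs\prec g$ means $q\pi(s)\prec q$. If $s\in H$, it means $hs\prec h$. Hence
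\[
P_G(t_qh)=\pi^{-1}(P_Q(q))\cup P_H(h).
\]
Passing to a subsequence once for $Q$ and once more for $H$ shows that the order on $G$ is good.
\end{proof}

\section{Finiteness of algebraic group subshifts}\label{s:main}

For a $G$-invariant set $\Sigma\subset A^G$ and a finite set $D\subset G$, put
\[
\Sigma^{[D]}\coloneqq\Sigma(A^G;D,\Sigma_D),\qquad\text{so that}\quad\Sigma\subset\Sigma^{[D]}.
\]

\begin{lemma}\label{l:drop}
Let $A$ be a group and let $G$ be a group with a well-order. Let $\Lambda\subset\Sigma$ be closed $G$-invariant subgroups of $A^G$, and let $D\subset G$ be finite with $1\in D$. If $\Lambda\neq\Sigma^{[D]}$, then there are $g\in G$ and a finite set $E\supset D$ such that
\[
L(\Lambda,P(g)\cap E)\subsetneq L(\Sigma,P(g)\cap D).
\]
\end{lemma}

\begin{proof}
Take $y\in\Sigma^{[D]}\setminus\Lambda$. As $\Lambda$ is closed, there is a finite set $F$ with $y\vert_F\notin\Lambda_F$. Every such $F$ is nonempty, since $\Lambda$ is. Choose $F$ so that its largest element $g$ is as small as possible, and put
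\[
u\coloneqq g^{-1}y,\qquad P\coloneqq P(g),\qquad E\coloneqq D\cup g^{-1}F.
\]
All elements of the finite set $g(P\cap E)$ precede $g$. By the minimality of $g$ and the invariance of $\Lambda$, some $x\in\Lambda$ therefore agrees with $u$ on $P\cap E$. Since $y\in\Sigma^{[D]}$, some $z\in\Sigma$ agrees with $u$ on $D$. The element $x^{-1}z\in\Sigma$ equals $\varepsilon$ on $P\cap D$, and $z(1)=u(1)$, so
\[
a\coloneqq x(1)^{-1}u(1)\in L(\Sigma,P\cap D).
\]

Suppose that $a=w(1)$ for some $w\in\Lambda$ equal to $\varepsilon$ on $P\cap E$. Then $xw\in\Lambda$ agrees with $u$ on $(P\cap E)\cup\{1\}$, a set which contains $g^{-1}F$. So its shift $g(xw)\in\Lambda$ agrees with $y$ on $F$, contrary to the choice of $F$. Hence $a\notin L(\Lambda,P\cap E)$, and the inclusion given by \eqref{e:monotone} is strict.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Suppose that (i) or (ii) fails. Then there are algebraic group subshifts $\Sigma_0\supset\Sigma_1\supset\cdots$ of $V^G$ such that
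\[
\Sigma_{n+1}\neq\Sigma_n^{[D]}\qquad\text{for all }n\geq0\text{ and all finite }D\subset G.
\]
Indeed, if (i) fails we take a strictly descending sequence, and if (ii) fails for $\Sigma$ we take the constant sequence $\Sigma_n=\Sigma$.

Give $G$ a good well-order, by Lemma~\ref{l:order}. Starting from $D_0=\{1\}$, repeated use of Lemma~\ref{l:drop} yields elements $g_n\in G$ and finite sets $D_0\subset D_1\subset\cdots$ with
\[
L(\Sigma_{n+1},P(g_n)\cap D_{n+1})\subsetneq L(\Sigma_n,P(g_n)\cap D_n)\eqqcolon L_n.
\]
If $m>n$ and $P(g_m)\supset P(g_n)$, then \eqref{e:monotone} gives
\[
L_m\subset L(\Sigma_{n+1},P(g_n)\cap D_{n+1})\subsetneq L_n.
\]
As the well-order is good, we obtain an infinite chain $L_{n_0}\supsetneq L_{n_1}\supsetneq\cdots$ of algebraic subgroups of $V$. This contradicts (F2).
\end{proof}

\section{Algebraic group sofic subshifts}\label{s:sofic}

Let $U,V$ be algebraic groups, let $M\subset G$ be finite, and let $\mu\colon U^M\to V$ be a homomorphism of algebraic groups. The $G$-equivariant homomorphism
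\[
\tau\colon U^G\to V^G,\qquad\tau(x)(g)\coloneqq\mu((g^{-1}x)\vert_M),
\]
is called an \emph{algebraic group cellular automaton}. For finite $E\subset G$, we have $\tau(x)\vert_E=\tau_E(x\vert_{EM})$ for a homomorphism of algebraic groups $\tau_E\colon U^{EM}\to V^E$. The image under such a map $\tau$ of an algebraic group subshift of finite type is an \emph{algebraic group sofic subshift}.

Over any countable group, these images are algebraic group subshifts (cf.~\cite{cscp}, \cite[Theorem~4.5]{phung}). This fact was not needed for Theorem~\ref{t:main}. We include its proof, which is the usual Mittag-Leffler argument, so that Corollary~\ref{c:equivalence} is self-contained too.

Call a subgroup of $U^G$ a \emph{cylinder group} if it has the form $\{x\colon x\vert_F\in W\}$ with $F$ finite and $W\subset U^F$ an algebraic subgroup. The set $F$ can always be enlarged. Hence finite intersections of cylinder groups are cylinder groups and, by (F1), their restrictions to finite sets are algebraic subgroups.

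\begin{lemma}\label{l:cosets}
Let $G$ be countable, let $C_0\supset C_1\supset\cdots$ be left cosets of cylinder groups in $U^G$, and let $C=\bigcap_nC_n$. For every finite $E\subset G$, we have $C_E=(C_n)_E$ for all large $n$. In particular, $C\neq\varnothing$.
\end{lemma}

\begin{proof}
The sets $(C_n)_E$ are Zariski closed and descend, so by (F2) they equal a fixed set $T(E)$ for large $n$. Clearly $C_E\subset T(E)$. If $F\supset E$ is finite, taking $n$ large for both sets shows that $T(F)$ restricts onto $T(E)$. Exhausting $G$ by finite sets, we can thus extend any element of $T(E)$ step by step to some $x\in U^G$ with $x\vert_F\in T(F)\subset(C_n)_F$ for all finite $F$ and all $n$. Each $C_n$ is closed, so $x\in C$.
\end{proof}

\begin{proposition}\label{p:sofic}
If $G$ is countable, every algebraic group sofic subshift $\Sigma\subset V^G$ is an algebraic group subshift.
\end{proposition}

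\begin{proof}
Write $\Sigma=\tau(\Lambda)$ with $\Lambda=\Sigma(U^G;D,W)$. This set is $G$-invariant. Let $E_0\subset E_1\subset\cdots$ be finite sets with union $G$. The cylinder groups
\[
C_n\coloneqq\{x\in U^G\colon(g^{-1}x)\vert_D\in W\text{ for all }g\in E_n\}
\]
descend to $\Lambda$. By Lemma~\ref{l:cosets} and (F1), $\Sigma_E=\tau_E(\Lambda_{EM})$ is an algebraic subgroup for every finite $E$.

Let $y$ lie in the closure of $\Sigma$. The set $\{x\in C_n\colon\tau(x)\vert_{E_n}=y\vert_{E_n}\}$ is nonempty, so it is a left coset of the cylinder group $\{x\in C_n\colon x\vert_{E_nM}\in\Ker\tau_{E_n}\}$. These cosets descend, and Lemma~\ref{l:cosets} gives a common point $x$. Then $x\in\Lambda$ and $\tau(x)=y$. Thus $\Sigma$ is closed.
\end{proof}

\begin{corollary}[cf.~\cite{phung}]\label{c:equivalence}
Let $V$ be an algebraic group and let $G$ be polycyclic-by-finite. For $\Sigma\subset V^G$, the following are equivalent:
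\begin{enumerate}[\rm (a)]
\item $\Sigma$ is an algebraic group subshift;
\item $\Sigma$ is an algebraic group subshift of finite type;
\item $\Sigma$ is an algebraic group sofic subshift.
\end{enumerate}
\end{corollary}

\begin{proof}
Theorem~\ref{t:main} gives (a)$\implies$(b), the identity automaton gives (b)$\implies$(c), and Proposition~\ref{p:sofic} gives (c)$\implies$(a).
\end{proof}

\section{Generalizations}\label{s:general}

Section~\ref{s:main} uses a chain condition only on subgroups of the alphabet, and not on subgroups of its powers. It therefore proves the following.

\begin{theorem}\label{t:general}
Let $G$ be polycyclic-by-finite. Let $A$ be a group and let $\AAA$ be a family of subgroups of $A$ with the descending chain condition. Consider the closed $G$-invariant subgroups $\Sigma\subset A^G$ such that $L(\Sigma,E)\in\AAA$ for all finite $E\subset G$. These subgroups satisfy the descending chain condition, and each such $\Sigma$ equals $\Sigma(A^G;D,\Sigma_D)$ for some finite $D\subset G$.
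\end{theorem}

\begin{proof}
Lemma~\ref{l:drop} holds for any group $A$. If either assertion failed, the proof of Theorem~\ref{t:main} would produce an infinite chain $L_{n_0}\supsetneq L_{n_1}\supsetneq\cdots$ in $\AAA$.
\end{proof}

\begin{example}
Let $A$ be a compact Lie group and let $\AAA$ consist of its closed subgroups. A proper inclusion in $\AAA$ lowers the dimension, or preserves it and lowers the finite number of components, so the chain condition holds. A subgroup $\Sigma\subset A^G$ that is closed in the compact product topology is also closed in the finer prodiscrete topology. Each $L(\Sigma,E)$ is a continuous image of a compact group and so lies in $\AAA$. This gives Theorem~\ref{t:ks}.
\end{example}

\begin{example}
Let $A$ be an Artinian group (resp.\ an Artinian module) and let $\AAA$ consist of all its subgroups (resp.\ submodules). Then Theorem~\ref{t:general} applies to all closed $G$-invariant subgroups (resp.\ submodules) of $A^G$. This gives \cite[Theorem~1.11]{phung}.
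\end{example}

\begin{example}
An \emph{admissible Artinian structure} on a group $A$ \cite[Definition~9.1]{phung} consists of families $\HH_n$ of subgroups of $A^n$, $n\geq1$, with $\{\varepsilon\},A\in\HH_1$. Each family satisfies the descending chain condition, and the families are stable under finite intersections and under images and preimages by coordinate projections. An \emph{admissible group subshift} is a closed $G$-invariant set $\Sigma\subset A^G$ with $\Sigma_E\in\HH_{|E|}$ for all finite nonempty $E$. It is a subgroup by \eqref{e:closed}. If $p_h\colon A^{E\cup\{1\}}\to A$ denotes evaluation at $h$, then
\[
L(\Sigma,E)=p_1\Big(\Sigma_{E\cup\{1\}}\cap\bigcap_{h\in E}p_h^{-1}(\varepsilon)\Big)\in\HH_1.
\]
Taking $\AAA=\HH_1$ gives the finite type property and the descending chain condition for admissible group subshifts, as in \cite[Section~9]{phung}.
\end{example}

\end{document}
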